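\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}

\def\T{{\mathbb T}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}
\def\cX{{\mathcal X}}
\def\cC{{\mathcal C}}

\begin{document}

\title{Piecewise Analytic and Nowhere Analytic Subactions for Analytic Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be an expanding map of $[0,1]$ with $d$ increasing analytic full branches, and let $A$ be an analytic potential. A theorem of Lopes, Oliveira and Smania gives a piecewise analytic calibrated subaction when $d=2$, the maximizing probability is unique and periodic, $A$ is twist, and the turning point is eventually periodic.

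We give a necessary and sufficient condition, valid for every $d$ when the Mather set is finite. It shows that no assumption on the turning point is needed, and that twist can be replaced by the absence of tangencies at the maximizing orbits.

Periodicity alone is not enough. For every such $f$ and every periodic orbit in $(0,1)$, we construct a trigonometric polynomial which is uniquely maximized by that orbit and whose calibrated subaction has a dense set of corners.

Finally, for every analytic potential, every calibrated subaction agrees to infinite order with an analytic function at each point outside a set of Hausdorff dimension zero.
\end{abstract}

\bigskip
\centerline{0. INTRODUCTION}
\bigskip

Let $f:[0,1]\to[0,1]$ be an orientation preserving expanding map of degree $d\ge2$ with analytic branches, and let $A$ be an analytic potential. Put
$$m(A)=\max\Big\{\int A\,d\nu\ :\ \nu\text{ is an $f$-invariant probability}\Big\}.$$
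The probabilities attaining this value are called maximizing. They are studied through calibrated subactions, which arise as limits of $\frac1\beta\log\phi_\beta$ when $\beta\to\infty$, where $\phi_\beta$ is the positive eigenfunction of the Ruelle operator of $\beta A$ (see \cite{CLT}, \cite{BLT}).

Each $\phi_\beta$ is analytic, but the limit may have corners \cite{Bo}, \cite{BJ}. Lopes, Oliveira and Smania \cite{LOS} asked when it is piecewise analytic. Their sufficient condition, and the explicit examples in \cite{FLO}, suggest that this might happen whenever the maximizing probability is unique and periodic.

We show that this statement is false: the subaction can fail to be differentiable somewhere in every interval. We also identify the obstruction, and we prove a weaker form of analyticity which holds for all analytic potentials.

\section{Definitions and statement of the main results}

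Let $I=[0,1]$. The map $f$ is given by its inverse branches $\psi_0,\dots,\psi_{d-1}$. They are real analytic near $I$, they satisfy $0<\psi_i'<1$ on $I$, and the intervals $\psi_i(I)$ tile $I$ from left to right. A potential $A$ is described by the functions $A_i=A\circ\psi_i$. It is \emph{analytic} if each $A_i$ is real analytic near $I$; thus $A=-\log f'$ is allowed. The $C^1$ topology refers to the functions $A_i$.

A \emph{calibrated subaction} is a continuous $V:I\to\R$ with
$$V(x)=\max_i\,\{V(\psi_i(x))+A_i(x)-m(A)\}.$$
It is \emph{piecewise analytic} if $I$ is a finite union of closed intervals on each of which $V$ is the restriction of a function analytic near that interval. A \emph{corner} is an interior point where $V$ is not differentiable. The \emph{Mather set} $\cM$ is the closure of the union of the supports of the maximizing probabilities.

Let $\Sigma=\{0,\dots,d-1\}^{\mathbb N}$, with the shift $\sigma$ and the lexicographic order. We write $w|n=w_1\cdots w_n$. For a finite word $u=u_1\cdots u_n$ put
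$$\psi_u=\psi_{u_n}\circ\dots\circ\psi_{u_1},\qquad A_u=\sum_{k=1}^nA_{u_k}\circ\psi_{u|k-1},$$
$$R_u=V-V\circ\psi_u-A_u+n\,m(A)\ \ge 0.$$
We say that $u$ is \emph{optimal} at $x$ if $R_u(x)=0$. An infinite word is optimal at $x$ if all its prefixes are. A \emph{turning point} is a point at which two different letters are optimal. We use the involution kernel of \cite{BLT}, in the form
$$W(w,x)=\lim_{n\to\infty}\,[A_{w|n}(x)-A_{w|n}(0)],$$
and call $\partial_xW(w,x)$ the \emph{slope} of $w$ at $x$.

\begin{defi}
The potential $A$ is \emph{twist} if $W(w,\cdot)-W(w',\cdot)$ is non-decreasing whenever $w<w'$. It is \emph{nondegenerate} if the map $w\mapsto W(w,\cdot)$ is finite-to-one.
\end{defi}

If $\cM$ is finite, its points are periodic. For a periodic point $p$, let $\pi(p)$ be the shortest nonempty word with $\psi_{\pi(p)}(p)=p$, and let $p^*=\pi(p)^\infty$.

\begin{defi}
A periodic point $p\in\cM$ is \emph{tame} if, on each side of $p$ in $I$, there is an open interval with endpoint $p$ on which $\pi(p)$ is optimal either everywhere or nowhere. A \emph{tangency} at $p$ is a word $w\ne p^*$ in $\Sigma$ which is optimal at $p$ and has the same slope there as $p^*$.
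\end{defi}

\begin{thm}\label{crit}
Let $A$ be analytic and let $V$ be a calibrated subaction.

{\rm(1)} Suppose that $\cM$ is finite. Then $V$ is piecewise analytic if and only if every point of $\cM$ is tame. This is so in each of the following cases:

\quad a) $A$ is twist;

\quad b) there are finitely many turning points;

\quad c) there is no tangency at any point of $\cM$.

{\rm(2)} If $A$ is nondegenerate and $V$ is piecewise analytic, then $\cM$ is finite.
\end{thm}

Our main result says that tangencies can destroy analyticity on every interval.

\begin{thm}\label{main}
For every $f$ as above and every periodic orbit $\cO\subset(0,1)$, there is a trigonometric polynomial $A$ such that

\quad a) the maximizing probability of $A$ is unique and has support $\cO$;

\quad b) the calibrated subaction of $A$, which is unique up to a constant, has a dense set of corners.
\end{thm}

This applies, for instance, to $f(x)=2x \pmod 1$ and $\cO=\{1/3,2/3\}$.

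\begin{thm}\label{taylor}
Let $A$ be any analytic potential and let $V$ be any calibrated subaction. There is a set $E\subset I$ of Hausdorff dimension zero with the following property. For each $x\in I\setminus E$ there is $w\in\Sigma$ such that, for every $N$,
$$V(y)=V(x)+W(w,y)-W(w,x)+O(|y-x|^N)\qquad(y\to x).$$
\end{thm}

\bigskip
{\bf Discussion of the hypotheses and of earlier work}
\bigskip

Case a) of Theorem \ref{crit} contains the main theorem of \cite{LOS}. It needs neither $d=2$, nor uniqueness, nor the eventual periodicity of the turning point, nor the countable condition of \cite[Section 7]{LOS}. In \cite{LOS} twist is defined by strict monotonicity. We use the weak form because the strict one cannot hold for all pairs of words (Remark \ref{twist}).

For H\"older twist potentials on the shift with a unique periodic maximizing probability, Contreras, Lopes and Oliveira \cite{CLO} obtained generically a finite set of optimal words. Their paper also contains an example of Leplaideur showing that periodicity does not imply their ``good'' condition. Case b) extends the Sturmian condition of Bousch \cite{Bo}, which asks for a single turning point.

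Suppose that $f$ and $A$ are analytic on the circle. Gao and Shen \cite{GS} proved that $w\mapsto W(w,\cdot)$ is injective unless $A$ is analytically cohomologous to a constant, in which case $V$ is analytic. So Theorem \ref{crit} characterizes piecewise analyticity for all such pairs. Gao, Shen and Zhang \cite{GSZ} proved that the Aubry set of a prevalent analytic potential is a periodic orbit. Then $p^*$ is the only optimal word at $p\in\cM$, and case c) applies. The potentials of Theorem \ref{main} are therefore exceptional.

The closest earlier result to Theorem \ref{taylor} that we know is due to Gao \cite{Ga}. For $x\mapsto dx$, calibrated subactions of semiconvex potentials are semiconvex, so they have at most countably many corners. Proposition \ref{zero}, on which Theorem \ref{taylor} rests, is related to the zero entropy theorem of \cite{GS}, but it needs no transversality.

\bigskip
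{\bf Strategy of the proofs}
\bigskip

As in \cite{LOS}, we write $V$ as the upper envelope of vertical translates of the analytic functions $W(w,\cdot)$. If the maximizing orbits are tame, finitely many of them suffice.

For Theorem \ref{main} we start with several homoclinic tangencies at $\cO$. Unfolding one of them raises a small parabolic bump in the graph of $V$, and the parameters can be chosen so that a new tangency appears. The idea of unfolding tangencies in order to create new ones comes from homoclinic bifurcation theory (see \cite{GST}). Here we must also keep $\cO$ maximizing, and this restricts the widths of the bumps. We therefore unfold two tangencies at once, and place the crossing of the two bumps in a prescribed interval.

\bigskip
{\bf Description of the sections}
\bigskip

Section 2 collects facts on optimal pairs. Theorem \ref{crit} is proved in Section 3. Section 4 describes the unfolding of tangencies, and Section 5 proves Theorem \ref{main}. Section 6 proves Theorem \ref{taylor}, using only Section 2.

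\section{The involution kernel and optimal pairs}

Fix $\rho<1$ with $|\psi_i'|\le\rho$ on a complex $\varepsilon$-neighborhood of $I$. Each $\psi_i$ maps this neighborhood into itself. If $A$ is analytic and $\varepsilon$ is small, the limit defining $W$ is uniform there. By Cauchy's estimates, for each $k\ge1$ we have $\psi_u^{(k)}=O(\rho^{|u|})$ on $I$, and $\partial_x^kW$ is continuous on $\Sigma\times I$. Also
\begin{equation}\label{slope}
\partial_xW(uw,x)=A_u'(x)+\psi_u'(x)\,\partial_xW(w,\psi_u(x)).
\end{equation}
This formula holds for $C^1$ potentials as well, and the slope is continuous in $(A,w,x)$.

Let $\Gamma$ be the compact set of pairs $(w,x)$ with $w$ optimal at $x$, and let $\Sigma_V$ be its projection to $\Sigma$. The set $\Gamma$ projects onto $I$, and it is mapped into itself by $\T^{-1}(w,x)=(\sigma w,\psi_{w_1}(x))$. The invariant probabilities of $\T^{-1}$ are the natural extensions of those of $f$. Integrating $R_{w_1}(x)$ shows that such a probability is maximizing exactly when it is carried by $\Gamma$.

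If the only maximizing probability is a periodic orbit, then $V$ is unique up to a constant (compare \cite[Lemme C]{Bo}). Indeed, the difference $V_1-V_2$ of two calibrated subactions equals a constant $c$ on that orbit. It does not decrease along a backward orbit which is optimal for $V_1$, and such an orbit accumulates on the periodic one. So $V_1-V_2\le c$, and the reverse inequality follows by symmetry.

The next lemma is a form of the duality formula of \cite{LOS} which does not require uniqueness.

\begin{lem}\label{env}
Let $A$ be $C^1$. For $w\in\Sigma_V$ put
$$g_w=W(w,\cdot)+\min_I\,(V-W(w,\cdot)).$$
Then $R_{w|n}$ increases to $V-g_w$. Hence $V=\max_{w\in\Sigma_V}g_w$, and $w\in\Sigma_V$ is optimal at $x$ if and only if $g_w(x)=V(x)$.
\end{lem}

\begin{proof}
The sequence increases because $R_{uv}=R_u+R_v\circ\psi_u$. If $w$ is optimal at $x$, then
$$R_{w|n}(y)=R_{w|n}(y)-R_{w|n}(x)\longrightarrow V(y)-W(w,y)-V(x)+W(w,x).$$
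The limit is nonnegative and vanishes at $x$.
\end{proof}

Thus $V$ is Lipschitz, with constant at most $\max_i\|A_i'\|_\infty/(1-\rho)$. If $A$ is analytic, $V$ is semiconvex; it has one-sided derivatives, and $V'(x-)<V'(x+)$ at a corner.

\begin{lem}\label{usc}
Let $A^j\to A$ in $C^1$, and let $V^j$ be calibrated for $A^j$. A subsequence of $V^j-V^j(0)$ converges uniformly to a calibrated subaction $V$ of $A$. Along it, every limit of optimal pairs for $V^j$ is optimal for $V$.
\end{lem}

\begin{proof}
Apply the Arzel\`a--Ascoli theorem. Since $m(A^j)\to m(A)$, the functions $R_u$ converge uniformly along the subsequence.
\end{proof}

\begin{lem}\label{stable}
Let $A$ be analytic, with a calibrated subaction $V$ that is unique up to a constant. Suppose that $V$ has a corner $x$ in an open interval $J$, and that only countably many words are optimal at $x$. Then every calibrated subaction of every potential $C^1$-close to $A$ has a corner in $J$.
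\end{lem}

\begin{proof}
Choose $s\in(V'(x-),V'(x+))$ which is not the slope of an optimal word at $x$. By Lemma \ref{usc}, there is a compact interval $K\subset J$ around $x$ such that, for all potentials near $A$, no optimal pair over $K$ has slope $s$. If $K$ is small, $V(y)-sy$ is larger at both endpoints of $K$ than at $x$.

Let $\tilde V$ be calibrated for a potential close to $A$. By Lemma \ref{usc}, $\tilde V(y)-sy$ has a minimum on $K$ at an interior point. If $\tilde V$ were differentiable there, Lemma \ref{env} would give an optimal word of slope $s$.
\end{proof}

\section{A criterion for piecewise analyticity}

\begin{proof}[Proof of Theorem \ref{crit}(1)]
If $V$ is piecewise analytic, so is $R_{\pi(p)}$, and hence $p$ is tame.

Conversely, suppose that all points of $\cM$ are tame, with one-sided intervals of a common length $\delta$. Let $\mathcal U$ be the set of $(w,x)$ such that, for some $p\in\cM$, we have $|x-p|<\delta$ and $w$ begins with $\pi(p)$. This open set contains the pairs $(p^*,p)$, which carry all maximizing probabilities. So there is $N$ such that every $\T^{-1}$-orbit in $\Gamma$ enters $\mathcal U$ within $N$ steps. Otherwise a limit of empirical measures would be a maximizing probability carried by $\Gamma\setminus\mathcal U$.

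Given $x$, we obtain $p\in\cM$ and a word $u$ optimal at $x$, with $|u|\le N$, such that $y=\psi_u(x)$ satisfies $|y-p|<\delta$ and $\pi(p)$ is optimal at $y$. If $y\ne p$, then $\pi(p)$ is optimal on the whole one-sided interval containing $y$, which $\psi_{\pi(p)}$ maps into itself. So $p^*$ is optimal at $y$, as it is when $y=p$. Therefore $up^*$ is optimal at $x$. It follows that $V$ is the maximum of finitely many functions $g_{up^*}$. They are analytic near $I$, so $V$ is piecewise analytic.

It remains to check tameness in the three cases. Write $\pi=\pi(p)$.

a) We show that the set where $\pi$ is optimal is an interval. Let $x<y<x'$, and let $w,w'$ begin with $\pi$ and be optimal at $x,x'$. Suppose that $\tilde w$ is optimal at $y$ and does not begin with $\pi$. If $\tilde w>w$, then $g_w-g_{\tilde w}$ is non-decreasing and nonnegative at $x$, so $w$ is optimal at $y$. Otherwise $\tilde w<w'$, and in the same way $w'$ is optimal at $y$.

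b) The set where a given letter is optimal is closed, and its boundary points in $(0,1)$ are turning points. So it is a finite union of intervals and points. The same then holds for $\pi$.

c) We treat the right side of $p$; the left side is symmetric. Put $D=V-g_{p^*}$, so that $R_\pi=D-D\circ\psi_\pi$. If some optimal word at $p$ has larger slope than $p^*$, then $D'(p+)>0$. Hence $R_\pi'(p+)>0$, and $\pi$ is nowhere optimal just to the right of $p$.

Suppose there is no such word, and that $\pi$ fails to be optimal at points $x_n\downarrow p$. Take $w^n$ optimal at $x_n$, and pass to a subsequence with $w^n\to w$. Then $w$ is optimal at $p$ and does not begin with $\pi$. The function $g_{w^n}-g_{p^*}$ is nonpositive at $p$ and nonnegative at $x_n$. So the slope of $w$ at $p$ is at least that of $p^*$, and $w$ is a tangency. This is excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}(2)]
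Let $Z$ be the finite set made of the endpoints of the pieces of $V$ and the boundary points of the sets $\{R_i=0\}$. Suppose that $(w,x)\in\Gamma$ and that no $\psi_{w|n}(x)$, $n\ge0$, lies in $Z$. Then each $R_{w|n}$ vanishes near $x$, so for $k\ge1$
$$V^{(k)}(x)=A_{w|n}^{(k)}(x)+(V\circ\psi_{w|n})^{(k)}(x)\longrightarrow\partial_x^kW(w,x).$$
Here we used that each derivative of $V$ is bounded off $Z$. Thus $g_w=V$ on the piece containing $x$. By nondegeneracy, $w$ lies in a finite set $\Sigma_0$ which does not depend on $x$.

Consider an ergodic maximizing probability. If it charges $Z$, it is a periodic orbit through $Z$. If not, its natural extension is carried by $\Sigma_0\times I$, so it is a periodic orbit coded by a word of $\Sigma_0$. This leaves finitely many possibilities, and $\cM$ is finite.
\end{proof}

\begin{rem}\label{twist}
Let $\Theta(w)=W(w,1)-W(w,0)$. Integrating (\ref{slope}) shows that $\sum_i\Theta(iw)-\Theta(w)$ does not depend on $w$. Comparing $w=0^\infty$ with $w=(d-1)^\infty$ gives
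$$\sum_{i=0}^{d-2}\big[\Theta(i\,(d-1)^\infty)-\Theta((i+1)\,0^\infty)\big]=0.$$
So the monotonicity in the twist condition cannot be strict for all pairs.

On the other hand, a twist potential is nondegenerate unless $W$ is independent of $w$. Indeed, the fibers of $w\mapsto W(w,\cdot)$ are order intervals. A fiber with three points contains a cylinder, and then (\ref{slope}) and analyticity show that it is all of $\Sigma$. Apart from this trivial case, the subaction of a twist potential is therefore piecewise analytic exactly when $\cM$ is finite.
\end{rem}

\begin{example}
Let $f(x)=2x\pmod 1$, $1/2<c<2/3$, $b=(5+8c)/6$ and $A(x)=bx-\frac32x^2$. The slope of $w$ at $x$ is $b-x-\sum_nw_n2^{1-n}$, so $A$ is twist. Substitution shows that $m(A)=2c/3$ and that
$$V(x)=bx-\tfrac12x^2+\tfrac13\max\{\,2c-1-5x,\ -4x,\ -2c-2x\,\}$$
is calibrated. The maximizing orbit is $\{1/3,2/3\}$, the only turning point is $c$, and the corners are $2c-1$ and $c$. Since $c$ may be irrational, eventual periodicity of the turning point is not necessary for piecewise analyticity (compare \cite[Section 7]{LOS}).
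\end{example}

\section{Homoclinic tangencies and critical potentials}

Fix a periodic orbit $\cO\subset(0,1)$ and $p\in\cO$. Put $\pi=\pi(p)$ and $\lambda=\psi_\pi'(p)$. Let $\cX$ be the Banach space of $C^2$ functions on $\R/\Z$ whose sum over $\cO$ is zero.

The Koenigs function $\lim_n\lambda^{-n}(\psi_\pi^n-p)$ is analytic, with positive derivative on $I$. In this section and the next we use it as a coordinate on $I$. Thus $p=0$ is an interior point and $\psi_\pi(x)=\lambda x$. For $A\in\cX$ put
$$h(x)=\sum_{j\ge0}A_\pi(\lambda^jx),\qquad G_u=A_u+h\circ\psi_u-h.$$
The map $A\mapsto G_u$ is linear and bounded from $\cX$ to $C^2(I)$. Moreover $G_\pi=0$, and
\begin{equation}\label{cocycle}
G_{u\pi^jv}(x)=G_u(x)+G_v(\lambda^j\psi_u(x)).
\end{equation}
For a finite set $\cV$ of finite words, write
$$q_v=\psi_v(0),\qquad \Lambda_\cV(A)=\big(G_v(0),G_v'(0)\big)_{v\in\cV}.$$
Fix $0<\eta<\lambda^2/1000$ such that $(1+3\eta/2)^{M_0}=1/\lambda$ for an integer $M_0\ge3$.

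\begin{defi}
The set $\cV$ is \emph{well spaced} if:
\begin{itemize}
\item[-] the numbers $\lambda^jq_v$, for $(j,v)\in\Z\times\cV$, are pairwise distinct;
\item[-] at least three of the $q_v$ are positive and at least three are negative;
\item[-] in the set $Q=\{\lambda^jq_v\}$, the moduli of any two consecutive elements of the same sign have ratio in $(1+\eta,1+2\eta)$.
\end{itemize}
\end{defi}

This is an open condition on $(q_v)$. Well spaced sets exist, because the points $\psi_v(0)$ are dense in $I$.

\begin{defi}
A two-sided sequence of letters $(w_n)_{n\in\Z}$ determines unique points $x_n\in I$ with $x_n=\psi_{w_n}(x_{n-1})$. It is \emph{calibrated} if, for some calibrated subaction, each $w_n$ is optimal at $x_{n-1}$. Let $Y_\cV$ be the set of shifts of $\cdots\pi\pi\pi\cdots$ and of $\cdots\pi\pi v\pi\pi\cdots$, $v\in\cV$.

A potential $A\in\cX$ is \emph{critical} for a well spaced set $\cV$ if $\Lambda_\cV(A)=0$, $G_v''(0)<0$ for all $v\in\cV$, and every calibrated sequence lies in $Y_\cV$.
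\end{defi}

The only maximizing probability of a critical potential is the one on $\cO$. So $m(A)=0$, and $V$ is unique up to a constant.

A one-sided or two-sided sequence is \emph{$N$-regular} if it is a concatenation of copies of $\pi$ and of words of $\cV$, in which each word of $\cV$ is immediately preceded by at least $N$ copies of $\pi$.

\begin{lem}\label{local}
Let $A$ be critical for $\cV$ and let $N\ge1$. There is $L$ such that the following holds for all potentials close to $A$ and all their calibrated subactions. Every calibrated sequence is $N$-regular. Every optimal word in $\Sigma$ has the form $uw$, with $|u|\le L$ and $w$ $N$-regular. An optimal word in $\Sigma$ which begins with $\pi^L$ is itself $N$-regular.
\end{lem}

\begin{proof}
Fix a large $\ell$. There is $L_0$ such that, for potentials close to $A$, every block of length $\ell$ after position $L_0$ in an optimal word occurs in $Y_\cV$. Otherwise Lemma \ref{usc} would give, in the limit, a calibrated sequence for $A$ outside $Y_\cV$. This covers all blocks of a calibrated sequence. If $L\ge L_0+\ell$, it also follows that all blocks of an optimal word beginning with $\pi^L$ occur in $Y_\cV$.

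Call $n$ a break of a sequence if $w_n\ne w_{n-|\pi|}$. The sequence $\cdots\pi v\pi\cdots$ has breaks, because $q_v\ne0$, and they lie within $|v|+|\pi|$ of each other. Consider a sequence all of whose blocks of length $\ell$ occur in $Y_\cV$. Its breaks form clusters of bounded diameter, separated by long stretches of $\pi^\infty$. If $\ell$ is large, the block centered at a cluster reads $\cdots\pi^Nv\pi^N\cdots$ with $v\in\cV$. Since $\pi$ is not a power of a shorter word, the copies of $\pi$ coming from consecutive clusters are in phase. This gives the required concatenation, after dropping a bounded prefix in the case of a general optimal word.
\end{proof}

Let $A$ be critical for $\cV$, and put $\kappa_v=-G_v''(0)/2$ and $\mu_v=\psi_v'(0)$.

\begin{defi}
A \emph{chain} consists of words $e_0,\dots,e_k\in\cV$ and integers $l_0,\dots,l_{k-1}$, where $k\ge1$. Its \emph{widths} are $t_k=0$ and
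\begin{equation}\label{width}
t_i=c_i\,(2q_{e_{i+1}}+t_{i+1}),\qquad c_i=\frac{\lambda^{l_i}\kappa_{e_i}}{\kappa_{e_{i-1}}\mu_{e_i}}\qquad(1\le i<k).
\end{equation}
In a finite family of chains, the words $e_0$ are called \emph{active}, and the other words of $\cV$ are called \emph{idle}. The family is \emph{admissible} if different chains have different active words and, in each chain and for $1\le i\le k$, the word $e_i$ is idle, $t_i\ge0$, and the interval
$$S_i=[q_{e_i},\,q_{e_i}+t_i]$$
meets $Q\cup\{0\}$ only at $q_{e_i}$.
\end{defi}

Given a chain and a large integer $n$, define
$$n_1=n+l_0,\qquad n_{i+1}=2n_i+l_i,\qquad r_i=\lambda^{n_i},\qquad \phi_i=r_i\psi_{e_i},$$
$$x_{k+1}=0,\qquad x_i=\phi_i(x_{i+1}).$$
Then $x_i/r_i\to q_{e_i}$ as $n\to\infty$. Let $\cV^n$ be obtained from $\cV$ by replacing each active word $e_0$ by
$$v^n=e_k\,\pi^{n_k}\,e_{k-1}\cdots e_1\,\pi^{n_1}\,e_0.$$
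Since $q_{v^n}=\psi_{e_0}(x_1)\to q_{e_0}$, the set $\cV^n$ is well spaced for large $n$.

\begin{lem}\label{solve}
Fix an admissible family. Let $F\subset\cX$ be a finite-dimensional space containing $A$ on which $\Lambda_\cV$ is surjective. Then $\Lambda_{\cV^n}$ is surjective on $F$ for large $n$, and there are $A^n\to A$ in $F$ with $\Lambda_{\cV^n}(A^n)=0$.
\end{lem}

\begin{proof}
Expand $G_{v^n}(0)$ and $G_{v^n}'(0)$ by (\ref{cocycle}), and divide the second by $\phi_1'(x_2)\cdots\phi_k'(x_{k+1})$. After subtracting multiples of the coordinates of idle words, we obtain the linear functionals
$$G_{e_0}(x_1)+\sum_{i=1}^{k-1}\big[G_{e_i}(x_{i+1})-G_{e_i}(0)\big],\qquad
G_{e_0}'(x_1)+\sum_{i=1}^{k-1}\frac{G_{e_i}'(x_{i+1})-G_{e_i}'(0)}{\phi_1'(x_2)\cdots\phi_i'(x_{i+1})}.$$
These operations preserve the kernel and the rank of $\Lambda_{\cV^n}$. We have $|x_{i+1}|\asymp r_1^{2^i}$, and the $i$-th denominator is comparable to $r_1^{2^i-1}$. So both sums are functionals of norm $O(r_1)$, and the modified maps converge to $\Lambda_\cV$ on $F$. For large $n$ they have uniformly bounded right inverses, and their values at $A$ tend to zero. The lemma follows.
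\end{proof}

\begin{pro}\label{control}
Let $A$ be critical for $\cV$, and fix an admissible family, which may be empty. Let $A^n\to A$ in $\cX$, with $\Lambda_{\cV^n}(A^n)=0$. Form $h$ and $G_u$ with the potential $A^n$, and for each chain put
$$\gamma_1=G_{e_0},\qquad \gamma_{i+1}=G_{e_i}+\gamma_i\circ\phi_i\quad(1\le i\le k).$$
Let $\Phi$ be the maximum of $0$ and of the functions $\gamma_1,\dots,\gamma_k$ of all the chains. There is $N$ such that:

{\rm(i)} For large $n$, the potential $A^n$ is critical for $\cV^n$, and all its optimal words in $\Sigma$ end in $\pi^\infty$.

{\rm(ii)} For $1\le i\le k$, the function $\gamma_i$ is concave on $\lambda^NI$ for large $n$, and
$$r_i^{-2}\gamma_i(r_iy)\longrightarrow\kappa_{e_{i-1}}(y-q_{e_i})(q_{e_i}+t_i-y)$$
in $C^2$ on compact sets.

{\rm(iii)} Let $n$ be large, and let $V$ be the calibrated subaction of $A^n$ with $V(0)=0$. If an $N$-regular word $w$ is optimal at $y$, then
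$$V(y)-h(y)=\sup_{j\ge N}\Phi(\lambda^jy).$$
If, in addition, the family is empty and $y\ne0$, then $w=\pi^\infty$.
\end{pro}

\begin{proof}
Choose a small compact interval $U$ around $0$ and small neighborhoods $S_i'\not\ni0$ of the intervals $S_i$. We require that $G_e''$ be negative on $U$, uniformly for large $n$, and that $0\notin\psi_e(U)$, for all $e\in\cV$. By admissibility we may also require that
\begin{equation}\label{only}
\lambda^j\psi_e(U)\cap S_i'\ne\emptyset,\quad j\in\Z,\ e\in\cV\quad\Longrightarrow\quad j=0,\ e=e_i.
\end{equation}
Take $N$ with $\lambda^NI\subset U$. From now on $n$ is large.

\medskip
\emph{Step 1: the shape of $\gamma_i$.} Since $\gamma_{i+1}''-G_{e_i}''\to0$ uniformly, all the $\gamma_i$ are strictly concave on $U$. By (\ref{cocycle}), $\gamma_{k+1}=G_{v^n}$. This function, and $G_e$ for idle $e$, vanish at $0$ together with their derivatives. So they are negative on $U\setminus\{0\}$. It also follows that $\gamma_k(x_k)=\gamma_k'(x_k)=0$.

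We claim that $\gamma_i(x_i)=o(r_i^2)$ and $\gamma_i'(x_i)/r_i\to\kappa_{e_{i-1}}t_i$. If this holds for $i+1\le k$, then
$$\gamma_i(x_i)=\gamma_{i+1}(x_{i+1})-G_{e_i}(x_{i+1})=O(r_{i+1}^2)=o(r_i^2),$$
$$\frac{\gamma_i'(x_i)}{r_i}=\frac{\gamma_{i+1}'(x_{i+1})-G_{e_i}'(x_{i+1})}{r_i^2\,\psi_{e_i}'(x_{i+1})}\longrightarrow\frac{\lambda^{l_i}\kappa_{e_i}(t_{i+1}+2q_{e_{i+1}})}{\mu_{e_i}}=\kappa_{e_{i-1}}t_i.$$
This proves the claim. As $\gamma_i''(r_iy)\to-2\kappa_{e_{i-1}}$, we get (ii). By concavity,
\begin{equation}\label{bump}
\{x\in U:\gamma_i(x)\ge0\}\subset r_iS_i'\qquad(1\le i\le k).
\end{equation}

\medskip
\emph{Step 2: an inequality for returns to $U$.} A \emph{move} $(e,j)$, with $e\in\cV$ and $N\le j\le\infty$, sends $z\in U$ to $z'=\lambda^j\psi_e(z)\in U$. Here $z'=0$ exactly when $j=\infty$. We claim that
\begin{equation}\label{sub}
G_e(z)+\Phi(z')\le\Phi(z).
\end{equation}
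Suppose that $\Phi(z')=\gamma_i(z')$ for some chain and some $i\le k$. By (\ref{only}) and (\ref{bump}), the move is $(e_i,n_i)$, and the left side of (\ref{sub}) equals $\gamma_{i+1}(z)$. Otherwise $\Phi(z')=0$, and the left side equals $G_e(z)$. Each of these functions either appears in the definition of $\Phi$ or is nonpositive on $U$. This proves (\ref{sub}). Note also that $\Phi(0)=0$, by (\ref{bump}).

\medskip
\emph{Step 3: the case of equality.} A \emph{path} is a succession of moves in which only a last move may have $j=\infty$. It is \emph{tight} if (\ref{sub}) is an equality for each move.

Suppose that a tight move starts at $z\ne0$. Since $\Phi(z)\ge0$, Steps 1 and 2 give $\Phi(z)=\gamma_i(z)$ for some chain and some $i\le k$. If the move ends at $0$, its word is active, and we may take its chain and $i=1$. The preceding move in a tight path must then be $(e_i,n_i)$, and $\Phi=\gamma_{i+1}$ at its starting point. If that point is not $0$, then $i+1\le k$ and the argument repeats.

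Hence tight paths have bounded length. Moreover, a tight path from $0$ to $0$ spells $e\pi^\infty$ with $e$ idle, or $v^n\pi^\infty$ for one of the chains, because $\gamma_i(0)<0$ for $i\le k$.

\medskip
\emph{Step 4: optimal paths.} Let $V$ be any calibrated subaction of $A^n$ with $V(0)=0$. The orbit $\cO$ shows that $m(A^n)\ge0$. By Lemma \ref{local}, some $N$-regular word is optimal at some point $y$. Along its prefixes $u$, the numbers $G_u(y)-|u|\,m(A^n)$ are bounded. By (\ref{sub}), the numbers $G_u(y)$ are bounded above along infinitely many prefixes. So $m(A^n)=0$.

Put $\bar V=V-h$. Then $\bar V\ge G_u+\bar V\circ\psi_u$, with equality where $u$ is optimal. Taking $u=\pi^j$ and $j\to\infty$ gives $\bar V\ge0$. Hence $\bar V\ge G_u$ for all $u$, and $D=\bar V-\Phi$ is nonnegative, with $D(0)=0$. If $e\pi^j$ is optimal at $z$, then
$$D(z')-D(z)=\Phi(z)-G_e(z)-\Phi(z')\ge0.$$

Consider a path of optimal moves. If it ends at $0$ or accumulates at $0$, then $D$ vanishes on it, so it is tight. Suppose it is infinite and does not accumulate at $0$. Then its exponents $j$ are bounded and the increments of $D$ tend to zero. Taking limits gives tight paths of every length, contrary to Step 3. So there is no infinite path of optimal moves.

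By Lemma \ref{local}, every optimal word therefore ends in $\pi^\infty$. A calibrated sequence is $N$-regular, and by Step 3 it contains a bounded number of moves. It is thus periodic, or it gives a tight path from $0$ to $0$. This proves (i).

For (iii), note that $\bar V(y)\ge\bar V(\lambda^jy)\ge\Phi(\lambda^jy)\ge0$ for all $j\ge N$. If $w=\pi^\infty$, then $\bar V(y)=0$. Otherwise $w$ consists of some $\pi^j$, $j\ge N$, followed by a tight path from $\lambda^jy$ on which $D=0$. Then $\bar V(y)=\Phi(\lambda^jy)$. If the family is empty, a tight move can only start at $0$.
\end{proof}

\section{A nowhere analytic subaction}

Call a potential \emph{separated} if there is a point at which words with different first letters have different slopes. By compactness this is a $C^1$-open condition. For a separated analytic potential, (\ref{slope}) shows that $g_w-g_{w'}$ is not constant when $w\ne w'$. So two different words are simultaneously optimal at only finitely many points.

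\begin{lem}\label{start}
There are a well spaced $\cV$, a finite-dimensional space $F\subset\cX$ of trigonometric polynomials on which $\Lambda_\cV$ is surjective, and a separated $A\in F$ which is critical for $\cV$.
\end{lem}

\begin{proof}
Take a well spaced $\cV$, and let $H$ be the set of all points $x_n$ of the sequences in $Y_\cV$. It is a compact $f$-invariant set in the interior of $I$, whose accumulation points are the points of $\cO$. For a large $j$, the point $z_v=\lambda^jq_v$ is isolated in $H$. It is visited exactly once by the sequence of $v$, and never by the other sequences. Functions supported near the points $z_v$ show that $\Lambda_\cV$ is surjective on $\cX$.

Choose a smooth $A^\circ\le0$ in $\cX$ with zero set $H$ and with $(A^\circ)''(z_v)<0$. Its derivative vanishes on $H$. Its second derivative is nonpositive on $H$ and zero on $\cO$. Hence $\Lambda_\cV(A^\circ)=0$ and $G_v''(0)<0$.

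The only invariant probability on $H$ is the one on $\cO$, so it is the only maximizing one. The points of a calibrated sequence therefore accumulate on $\cO$ in both directions. They satisfy $V(x_n)-V(x_{n-1})=-A^\circ(x_n)\ge0$, and $V$ is constant on $\cO$. So they all lie in $H$. If they are not all in $\cO$, then infinitely many $x_n$ with $n>0$ lie on the orbit of one word $v$, outside $\cO$. Since a point of $H$ determines its forward orbit under $f$, the sequence is in $Y_\cV$. Thus $A^\circ$ is critical.

We can make $A^\circ$ separated. Take an interior point $x_*\notin H$ which is not periodic, so that the points $\psi_u(x_*)$ are distinct. Let $\chi\le0$ be smooth and supported in the $\varepsilon$-neighborhoods of the points $\psi_i(x_*)$, with $(\chi\circ\psi_i)'(x_*)=i$ and with $\chi'$ bounded independently of $\varepsilon$. As $\varepsilon\to0$, the slope of $w$ at $x_*$ for $\chi$ tends to $w_1$, uniformly in $w$. Fix a small $\varepsilon$ and add a large multiple of $\chi$ to $A^\circ$. This preserves the properties used above.

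Trigonometric polynomials are dense in $\cX$, so $\Lambda_\cV$ is surjective on a finite-dimensional space $F_0$ of them. Approximating $A^\circ$ and correcting by elements of $F_0$ gives trigonometric polynomials $A^n\to A^\circ$ with $\Lambda_\cV(A^n)=0$. By Proposition \ref{control} for the empty family, $A^n$ is critical for large $n$. Take $A=A^n$ and $F=F_0+\R A$.
\end{proof}

The next lemma provides the two chains.

\begin{lem}\label{digits}
Let $A$ be critical for $\cV$, let $e\in\cV$, and let $q_e+\Delta$ be the next point of $Q$ to the right of $q_e$. Let $0<\xi_0<\Delta/2$. There is an admissible family of two chains, the second marked by a tilde, with $e_1=\tilde e_1=e$ and $l_0=0$, such that the numbers
$$\theta=\lambda^{2\tilde l_0}\,\frac{\kappa_{\tilde e_0}}{\kappa_{e_0}},\qquad \xi=\frac{t_1-\theta\,\tilde t_1}{1-\theta}$$
satisfy $0<\theta<1$ and $0<\xi<\tilde t_1$, and $\xi$ is as close to $\xi_0$ as we wish.
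\end{lem}

\begin{proof}
Choose distinct words $e_0,\tilde e_0\ne e$ with $q_{e_0},q_{\tilde e_0}<0$. Choose $\tilde l_0$ so that $\lambda^2/20<\theta\le1/20$; then $\eta<\theta/50$. All words with index $i\ge2$ will have positive $q$, so they will be idle.

For $i\ge2$ put $a_i=2c_1\cdots c_{i-1}q_{e_i}$. By (\ref{width}),
$$t_1=a_2+\dots+a_k,\qquad t_i=2q_{e_i}\,\frac{a_{i+1}+\dots+a_k}{a_i}\quad(i\ge2).$$
So the family is admissible if both chains satisfy
\begin{equation}\label{adm}
t_1<\Delta,\qquad a_{i+1}+\dots+a_k\le\eta\,a_i/2\quad(i\ge2).
\end{equation}
When the earlier data are fixed and $(l_{i-1},e_i)$ varies, $a_i$ ranges over a positive multiple of $Q\cap(0,\infty)$. Hence $a_i$ can be put in any interval $(s,(1+2\eta)s]$ with $s>0$.

We choose in turn the numbers
$$b_1=a_2,\quad b_2=\theta\tilde a_2,\quad b_3=a_3,\quad b_4=\theta\tilde a_3,\ \dots$$
so that $b_j\in(s_j,(1+2\eta)s_j]$, where
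$$s_1=(1+\theta/2)\xi_0,\qquad s_2=b_1-(1-\theta)\xi_0,\qquad s_{j+1}=b_j-s_j\quad(j\ge2).$$
Then $1.5\,\theta\xi_0<s_2<1.55\,\theta\xi_0$. For $j\ge2$ we have $0<s_{j+1}\le2\eta s_j$, and hence
$$b_j+b_{j+2}+\cdots\le\frac{s_j}{1-2\eta}\le1.01\,s_j.$$
It follows that
$$b_3+b_5+\cdots\le3.2\,\eta\theta\xi_0<\eta b_1/2,\qquad b_{j+2}+b_{j+4}+\cdots\le5\eta^2s_j<\eta b_j/2\quad(j\ge2).$$
Stop both chains at the same index $k\ge2$. Then $t_1<1.1\,\xi_0$ and $1.5\,\xi_0<\tilde t_1<1.6\,\xi_0$, so (\ref{adm}) holds. Finally,
$$t_1-\theta\tilde t_1=b_1-b_2+\dots-b_{2k-2}=(1-\theta)\xi_0-s_{2k-1}.$$
Thus $\xi\to\xi_0$ as $k\to\infty$.
\end{proof}

Fix the space $F$ of Lemma \ref{start}. Let $\mathcal K$ be the set of separated $A\in F$ which are critical for some $\cV$ such that $\Lambda_\cV$ is surjective on $F$. This set is nonempty.

\begin{pro}\label{corner}
Let $A\in\mathcal K$ and let $J\subset I$ be an open interval. There are $A^n\in\mathcal K$, with $A^n\to A$, whose calibrated subactions have a corner in $J$.
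\end{pro}

\begin{proof}
Apply Lemma \ref{local}, together with Proposition \ref{control}(iii) for the empty family and the constant sequence $A$. Outside a finite set of points, all optimal words of $A$ have the form $u\pi^\infty$ with $|u|$ bounded. Since $A$ is separated, $J$ contains a nontrivial compact interval $J_1$ on which one word $u\pi^\infty$ is the only optimal word.

Put $K=\psi_u(J_1)$. Shrink $J_1$ and, if necessary, reverse the sign of the coordinate, which does not affect Section 4. We may then assume that $K\subset(q,q+\Delta/2)$, where $q$ and $q+\Delta$ are consecutive in $Q$. Write $q=\lambda^jq_e$. If $j<0$, replace $u$ by $u\pi^{-j}$. If $j>0$, replace $e$ by $e\pi^j$; this changes none of $Q$, $Y_\cV$, $G_e$. So we may assume that $q=q_e$.

Choose two chains by Lemma \ref{digits}, with $y_*=q+\xi$ in the interior of $K$. Let $A^n$ be given by Lemma \ref{solve}. By Proposition \ref{control}, $A^n\in\mathcal K$ for large $n$. Let $V$ be its subaction with $V(0)=0$. Take $N$ from that proposition and $L$ from Lemma \ref{local}.

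By Lemma \ref{usc}, for large $n$ every optimal word over $J_1$ begins with $u\pi^L$. Therefore $V=A^n_u+V\circ\psi_u$ on $J_1$, and
$$V(y)-h(y)=\sup_{j\ge N}\Phi(\lambda^jy)\qquad(y\in K).$$
It suffices to find a corner of this supremum near $y_*$. By Proposition \ref{control}(ii),
\begin{align*}
\lambda^{-2n}\gamma_1(\lambda^ny)&\longrightarrow\kappa_{e_0}(y-q)(q+t_1-y),\\
\lambda^{-2n}\tilde\gamma_1(\lambda^{n+\tilde l_0}y)&\longrightarrow\theta\kappa_{e_0}(y-q)(q+\tilde t_1-y)
\end{align*}
in $C^2(K)$. The two parabolas cross transversally at $y_*$, where they are positive.

The other terms of the supremum are smaller near $y_*$. Those with index $i\ge2$ are at most $C\lambda^{4n}$, by (ii) and concavity. The terms $\gamma_1(\lambda^jy)$ with $j\ne n$ are negative for large $n$, because the sets $\lambda^{j-n}K$ stay at a positive distance from $[q,q+\Delta]\supset S_1$. The same holds for the second chain.

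So, in a fixed neighborhood of $y_*$ and for large $n$, the function $V-h$ is the maximum of two smooth functions which cross transversally. This gives the corner.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $J_1,J_2,\dots$ be a countable base of open intervals. We construct nested closed balls $\mathcal B_k\subset F$, with centers in $\mathcal K$, starting from any such ball $\mathcal B_0$.

Given $\mathcal B_{k-1}$, Proposition \ref{corner} gives a potential of $\mathcal K$ in its interior whose subaction has a corner in $J_k$. By Proposition \ref{control}(i), it has countably many optimal words, and its only maximizing probability is the one on $\cO$. Let $\mathcal B_k\subset\mathcal B_{k-1}$ be a small ball around it. By Lemma \ref{stable}, all calibrated subactions of all potentials in $\mathcal B_k$ have a corner in $J_k$. Limits of maximizing probabilities of converging potentials are maximizing, so we may also require that every maximizing probability $\nu$ of a potential in $\mathcal B_k$ satisfy
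$$\int\operatorname{dist}(x,\cO)\,d\nu(x)<1/k.$$
Any $A\in\bigcap_k\mathcal B_k$ has properties a) and b).
\end{proof}

\section{The subaction of an arbitrary analytic potential}

We return to the original coordinate. Let $A$ be analytic and let $V$ be calibrated. Let $M(\delta)$ be the least number of classes in a partition of $\Sigma_V$ such that $\|g_w'-g_{\tilde w}'\|_\infty\le\delta$ whenever $w,\tilde w$ are in the same class.

\begin{pro}\label{zero}
$\log M(\delta)/\log(1/\delta)\to0$ as $\delta\to0$.
\end{pro}

\begin{proof}
Put $\alpha=\limsup_n\frac1n\log M(\rho^n)$. By (\ref{slope}), $\alpha\le\log d$. Suppose that $\alpha>0$, put $\tau=\alpha/\log d$, and choose integers $s$ and then $k$ with
$$\frac{\log d}{s}<\frac{\tau\alpha}{2},\qquad \frac{\log(4s)}{k}<\frac\alpha2.$$
For large $n$ put
$$\delta=\rho^n,\qquad \ell_0=\lceil n/s\rceil,\qquad t=\lfloor(\tau n-\ell_0)/k\rfloor,\qquad \ell=\ell_0+tk.$$
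Take a partition with $M(\delta)$ classes. Say that a class \emph{meets} an interval if one of its words is optimal at some point of that interval.

The intervals $\psi_u(I)$ with $|u|=j$ are the cylinders of depth $j$. Such a cylinder $D$ is tiled by $d^k$ cylinders of depth $j+k$, its \emph{children}. By bounded distortion, their lengths are at least $c|D|$, where $c>0$ does not depend on $D$. A class is \emph{rich} in $D$ if it meets at least $4s$ children of $D$.

\medskip
\emph{Claim.} Let $D$ have depth at least $\ell_0$. Suppose that the classes $\cC,\tilde\cC$ are rich in $D$ and meet the same children. Then for $w\in\cC$ and $\tilde w\in\tilde\cC$, the function $\varphi=g_w'-g_{\tilde w}'$ satisfies $|\varphi|\le C\delta$ on $D$, with $C\ge1$ independent of $n$ and $D$.

\medskip
List $4s$ of these children from left to right as $D_1,\dots,D_{4s}$, and fix $0\le i<s$. Some $v\in\cC$ is optimal at a point $x\in D_{4i+1}$, and some $\tilde v\in\tilde\cC$ is optimal at a point $y\in D_{4i+3}$. The function $g_v-g_{\tilde v}$ is nonnegative at $x$ and nonpositive at $y$. So $\varphi\le2\delta$ somewhere between $x$ and $y$. Exchanging the classes gives a point where $\varphi\ge-2\delta$.

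Hence $|\varphi(z_i)|\le2\delta$ at some $z_i$ in the convex hull of $D_{4i+1}\cup D_{4i+3}$. These $s$ points are $c|D|$-separated. Lagrange interpolation gives $|\varphi|\le C(\delta+|D|^s\|\varphi^{(s)}\|_\infty)$ on $D$. Since $|D|^s\le\delta$, the claim follows.

\medskip
Every word of $\Sigma_V$ has the form $uw$, where $|u|=\ell$ and $w$ belongs to a class $\cC$ which meets $\psi_u(I)$. We sort the pairs $(u,\cC)$ into groups, using the $t$ ancestors of $\psi_u(I)$ of depths $\ell_0,\ell_0+k,\dots,\ell-k$.

If $\cC$ is rich in none of these ancestors, the pair forms a group by itself. There are at most $d^{\ell_0}(4s)^tM(\delta)$ such pairs. The other pairs are grouped according to $u$, the first ancestor in which $\cC$ is rich, and the set of children of that ancestor which $\cC$ meets. This gives at most $t\,2^{d^k}d^\ell$ groups.

By the claim and (\ref{slope}), the slopes of words in one group differ by at most $C\rho^\ell\delta$. Therefore
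$$M(C\rho^{n+\ell})\le d^{\ell_0}(4s)^tM(\rho^n)+t\,2^{d^k}d^\ell.$$
Now $\ell=\tau n+O(1)$ and $M$ is monotone. Taking logarithms, dividing by $n$ and passing to the upper limit gives
$$(1+\tau)\alpha\le\max\Big\{\alpha+\frac{\log d}{s}+\frac{\tau\log(4s)}{k},\ \alpha\Big\}<(1+\tau)\alpha,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{taylor}]
Fix $N$ and put $r_n=2^{-n}$. Let $E_{N,n}$ be the set of $x$ for which no $w\in\Sigma_V$ satisfies $|V-g_w|\le r_n^{N+1}$ on $I\cap[x-r_n,x+r_n]$.

Put $\delta=r_n^{N+1}/3$, and choose one word in each of the $M(\delta)$ classes. Any two functions $g_w$ agree somewhere, since both lie below $V$ and touch it. So the maximum of the chosen functions is within $\delta$ of $V$.

Given $s$, cut $I$ into $O(\delta^{-1/s})$ intervals on each of which every chosen function is within $\delta$ of a polynomial of degree less than $s$. Cut again where two distinct such polynomials agree. There are $O(\delta^{-1/s}M(\delta)^2)$ cuts in all. Between consecutive cuts one polynomial dominates the others, so $V$ is within $3\delta$ of a single $g_w$.

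Thus $E_{N,n}$ lies in the $r_n$-neighborhood of the cuts. Since $s$ is arbitrary, Proposition \ref{zero} shows that $E_{N,n}$ is covered by $2^{o(n)}$ intervals of length $2r_n$. Hence
$$E=\{0,1\}\cup\bigcup_N\limsup_{n\to\infty}E_{N,n}$$
has Hausdorff dimension zero.

Let $x\notin E$ and fix $N$. We finish with the usual telescoping argument. For large $n$, take $w^n$ with $|V-g_{w^n}|\le r_n^{N+1}$ on $[x-r_n,x+r_n]$. Let $P_n$ be the Taylor polynomial of degree $N$ of $g_{w^n}$ at $x$. Then $|V-P_n|\le Cr_n^{N+1}$ on that interval. So the coefficients of $(y-x)^j$ in $P_n$ and $P_{n+1}$ differ by $O(r_n^{N+1-j})$. Summing, we see that $P_n$ converges to a polynomial $P$ with $V(y)-P(y)=O(|y-x|^{N+1})$.

For any accumulation point $w$ of the words $w^n$, the polynomial $P$ is the Taylor polynomial of $g_w$ at $x$. The set of $w\in\Sigma_V$ with this Taylor polynomial is therefore nonempty. It is compact and decreases with $N$. A word in the intersection of these sets has the required property.
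\end{proof}

\begin{rem}
If $V$ is analytic on an open interval, Theorem \ref{taylor} shows that it equals some $g_w$ there. So $V$ is piecewise analytic as soon as it is analytic off a finite set.
\end{rem}

\begin{rem}
In general $E$ cannot be taken countable, or even meager. For each $k$, consider the set of $x\in[1/k,1-1/k]$ such that
$$|V(x+t)+V(x-t)-2V(x)|\le kt^2\qquad\text{for }|t|\le1/k.$$
It is closed and contains no corner. For the potentials of Theorem \ref{main} it is therefore nowhere dense. So the points where $V$ has an expansion of order two form a meager set, although the complement of this set has Hausdorff dimension zero.
\end{rem}

\end{document}
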